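\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{On the Limits of Algebraic Decoding of Reed-Muller Codes from Random Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary Reed-Muller codes of constant rate achieve capacity, but no polynomial time algorithm is known to decode $\RM(m,r)$ from a constant fraction of random errors once $r\gg\sqrt m$. The best algorithm, due to Saptharishi, Shpilka and Volk (SSV), is an analog of the Berlekamp-Welch decoder. For Reed-Solomon codes that decoder has been improved, all the way to capacity, by interpolating with higher powers, multiplicities and derivatives of the message. We prove that for binary Reed-Muller codes these methods give essentially nothing.

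Specifically, we show that any interpolating polynomial of degree $J$ in the message can be replaced by one of degree $1$, at an additive cost of $O(\frac mr\log J)$ in its degree in the variables. We deduce that for $r=\gamma m$ and block length $n=2^m$, interpolation cannot correct more than $n^{h((1-\gamma)/2)+o(1)}$ random errors, even with degree $n^{o(1)}$ in the message and multiplicity $o(m)$. This is exactly the exponent at which the SSV algorithm stops. At constant rate the bound is $n^{0.812}$, and for constant noise the method fails when $r\ge3\sqrt{m\ln m}$.

In addition, we prove a barrier for all decoders that locate errors using a matrix that is linear in the syndrome, whatever its size or structure. If $M$ is a matrix valued function orthogonal to $\RM(m,r)$, then every linear combination of its values has rank at most $2e^{-r^2/16m}\sum_x\rank M(x)$. Thus $\sqrt m$ is the correct order of the threshold for such decoders. Our bounds are unconditional, but they concern these families of algorithms and not polynomial time in general.
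\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The Reed-Muller (RM) code $\RM(m,r)$ consists of the evaluation vectors of all polynomials of degree at most $r$ on $\F_2^m$. Its block length is $n=2^m$. One can ask two things about its behavior under random errors: how much noise it can tolerate, and how much of that noise can be removed efficiently.

Much is known about the first question. Abbe, Shpilka and Wigderson \cite{ASW} proved that RM codes of degree $o(m)$ achieve capacity. Sberlo and Shpilka \cite{SS} extended this to small linear degrees, and showed that $\RM(m,0.499m)$ tolerates a fraction of $1/2-o(1)$ random errors. At constant rate, capacity was established by Kudekar et al.\ \cite{KKM} for erasures, and by Reeves and Pfister \cite{RP} and Abbe and Sandon \cite{AS} for errors.

The results on errors use decoders that are not efficient, as \cite{SS} point out. For all but very small degrees, the best efficient decoder is that of Saptharishi, Shpilka and Volk \cite{SSV} (see also \cite{KP}). When $m+r$ is even, it corrects every error pattern that $\RM(m,\frac{m+r}2)$ can correct as an erasure pattern. This gives a constant fraction of errors for $r=O(\sqrt m)$. For $r=\gamma m$ it gives at most $n^{h((1-\gamma)/2)}$ errors, where $h$ is the binary entropy function. To our knowledge the algorithm has not been improved in this respect. Efficient decoders that reach capacity are known for related codes, such as tensor products of RM codes \cite{ASS}.

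There is a natural way to try to do better. Given a received word $y$, the SSV algorithm looks for an error locator, as in the Berlekamp-Welch algorithm and the error-locating pairs of \cite{Pel,DK}. In effect it finds a polynomial $Q_0(X)+Q_1(X)Y$ that vanishes at all points $(x,y(x))$. For Reed-Solomon codes this is only the first step of a long development. Sudan \cite{Sud} allowed higher powers of $Y$, and Guruswami and Sudan \cite{GS} added multiplicities. Very recently, Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} reached list decoding capacity over prime fields by also involving derivatives of the message. One could further replace polynomials by some other auxiliary code, as is done for algebraic geometry codes. Can any of this take binary RM codes past degree $\sqrt m$?

The usual evidence for average case hardness says little here. It is based on low degree tests over the reals, and linear algebra over $\F_2$ evades such tests. Indeed, the SSV algorithm has itself been used to solve instances of noisy $k$-XOR on expanders \cite{BLRS}. Evidence that RM codes are hard to decode must therefore address algebraic algorithms directly. In this work we do so, and show that the answer to the question above is negative.

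\subsection{Our results}

Throughout, $\K$ is a field of characteristic $2$. By \emph{noise of rate $p$} we mean a word $e\in\F_2^n$ with independent coordinates, each equal to $1$ with probability $p\le1/2$. We write $E=\supp(e)$. The following definition abstracts the output of an interpolation step.

\begin{defn}\label{def:interp}
Let $V=\bigoplus_{x\in\F_2^m}V_x$ be a finite dimensional space over $\K$, and let $B\subseteq V$ be a subspace, called the \emph{auxiliary code}. An \emph{interpolant of degree $J$} for a word $y$, with values in $B$, is a map $Q:\RM(m,r)\to B$ that is a polynomial of degree at most $J$ in the coefficients of its argument and satisfies
\[
f(x)=y(x)\quad\Longrightarrow\quad Q(f)_x=0\qquad\text{for all $f\in\RM(m,r)$ and $x\in\F_2^m$.}
\]
\end{defn}

Suppose that $y=f^*+e$ with $f^*\in\RM(m,r)$. Then $Q(f^*)$ is a word of $B$ supported on $E$. If $B$ can correct the erasure pattern $E$, then $Q(f^*)=0$, and the decoder goes on to solve this equation. We ignore the cost of finding $Q$ and of solving the equation. We show that beyond the SSV regime the only interpolant is $Q\equiv0$, so there is no equation to solve.

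\subsubsection{Interpolation of high degree}

We first take $B$ to be the space of $\K$-valued functions of degree at most $D$. The SSV algorithm has $J=1$ and $D=\frac{m+r}2$. For $J\ge1$ define
\[
k(J)=\Big\lceil\frac mr\ln J\Big\rceil+\lceil\log_2J\rceil .
\]
Our first theorem says that raising the degree in the message from $1$ to $J$ is worth no more than raising $D$ by $k(J)$.

\begin{thm}\label{thm:main}
Let $1\le r\le m$, let $J\ge 1$ and $k=k(J)$, and assume $r\le D+k<m$.
\begin{enumerate}
\item If a word $y$ has a nonzero interpolant of degree $J$ with values of degree at most $D$, then it has a nonzero interpolant of degree $1$ with values of degree at most $D+k$.
\item Let $y=y_0+e$, where $y_0$ is any fixed word and $e$ is noise of rate $p$. The probability that $y$ has a nonzero interpolant of degree $J$ with values of degree at most $D$ is at most
\[
2n\cdot\exp\left(-\frac{\min\left\{pn,\ \binom m{\le m-D-k-1}\right\}}{4\binom m{\le D+k-r}}\right).
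\]
\end{enumerate}
\end{thm}

\begin{remark}
The theorem is sharp up to the shift by $k$ and a factor of $O(m)$. Suppose that $y=f^*+e$ and that $\binom m{\le D-r}$ exceeds either $|E|$ or $\binom m{\le m-D-1}$. By counting dimensions there is a nonzero $\Lambda$ of degree at most $D-r$ with $\deg(y\Lambda)\le D$. Then $f\mapsto(f+y)\Lambda$ is a nonzero interpolant of degree $1$.
\end{remark}

To state the consequences for decoding we add multiplicities.

\begin{defn}\label{def:mult}
A \emph{$(D,J,s)$-interpolant} for $y$ is a map $f\mapsto Q_f\in\K[X_1,\dots,X_m]$, of degree at most $J$ in the coefficients of $f\in\RM(m,r)$, such that $\deg Q_f\le D$ and $Q_f$ has multiplicity at least $s$ at every $x$ with $f(x)=y(x)$. It is \emph{trivial} if every $Q_f$ has multiplicity at least $s$ on all of $\F_2^m$.

The pair $(D,s)$ is \emph{sound} for $E$ if every polynomial of degree at most $D$ that has multiplicity at least $s$ on $\F_2^m\setminus E$ has multiplicity at least $s$ on all of $\F_2^m$.
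\end{defn}

This covers $Q_f=Q(X,f(X))$, as in \cite{Sud,GS}. It also covers polynomials in $X$, $f$ and any collection of derivatives of $f$, and it allows arbitrary further dependence on the coefficients of $f$. Soundness is the property that lets a decoder deduce an equation for the transmitted codeword. In particular it holds whenever the multiplicities outside $E$ force the polynomial to be zero.

\begin{thm}\label{thm:decode}
Let $y=f^*+e$, where $f^*\in\RM(m,r)$ and $e$ is noise of rate $p$. In each of the following cases, with probability $1-o(1)$, every $(D,J,s)$-interpolant for $y$ with $(D,s)$ sound for $E$ is trivial.
\begin{enumerate}
\item $r=\lfloor\gamma m\rfloor$ and $pn\ge n^\beta$, for constants $0<\gamma<1$ and $h(\frac{1-\gamma}2)<\beta<1$. Here $J\le n^\epsilon$ and $s\le\epsilon m$, for some $\epsilon=\epsilon(\gamma,\beta)>0$.
\item $r\ge3\sqrt{m\ln m}$ and $p\ge2e^{-r^2/50m}$. Here $J\le e^{r^2/50m}$ and $s\le r/20$.
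\end{enumerate}
\end{thm}

For example, $\RM(m,m/2)$ has rate about $1/2$ and tolerates $0.1n$ random errors \cite{AS}. Since $h(1/4)<0.812$, interpolation already fails at $n^{0.812}$ errors. For $\gamma$ close to $1$, the exponent in the first case is attained by the SSV algorithm, using the erasure bounds of \cite{BHSS}. For other $\gamma$ it is attained provided that $\RM(m,\frac{m+r}2)$ corrects nearly as many random erasures as its redundancy permits.

\subsubsection{Arbitrary auxiliary codes and rank methods}

Next we drop every assumption on the auxiliary code, and consider methods that are linear in the received word. Put
\[
\eta=2\exp\left(-\frac{r^2}{16m}\right).
\]

\begin{thm}\label{thm:rank}
Let $1\le r\le m$. Let $M(x)$, for $x\in\F_2^m$, be matrices over $\K$ of the same shape, such that $\sum_xf(x)M(x)=0$ for all $f\in\RM(m,r)$. Then for every $y:\F_2^m\to\K$,
\[
\rank\sum_xy(x)M(x)\le\eta\sum_x\rank M(x).
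\]
\end{thm}

Every matrix that depends linearly on the syndrome has the form $\sum_xy(x)M(x)$ for such an $M$. Error-locating algorithms need the ranks contributed by the individual errors to add up. By the theorem, this can happen only when the errors carry at most an $\eta$ fraction of the total rank, while noise of rate $p$ carries a $p$ fraction on average. For constant $p$ this forces $r=O(\sqrt m)$, matching \cite{SSV}. In the language of interpolants we get the following.

\begin{thm}\label{thm:aux}
Let $B\subseteq V$ be any auxiliary code, and let $N=\dim V$. Let $p>2\eta$, and assume that $B$ corrects random erasures of rate $p$ with failure probability $\delta\le p/2$. Let $y=f^*+e$, where $f^*\in\RM(m,r)$ and $e$ is noise of rate $p$. Then $y$ has a nonzero interpolant of degree $1$ with values in $B$ with probability at most $\delta+Ne^{-p/\eta}$.
\end{thm}

Thus, for linear degrees and constant noise, the auxiliary code must have length $\exp(n^{\Omega(1)})$. Table~\ref{table} summarizes the results.

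\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
Method & Degree at constant noise & Errors at $r=\gamma m$\\ \hline
The algorithm of \cite{SSV} & works for $r=o(\sqrt m)$ & at most $n^{h((1-\gamma)/2)}$\\ \hline
Powers, derivatives, multiplicities & needs $r=O(\sqrt{m\log m})$ & at most $n^{h((1-\gamma)/2)+o(1)}$\\ \hline
Any auxiliary code, $J=1$, $N=2^{\mathrm{poly}(m)}$ & needs $r=O(\sqrt{m\log m})$ & at most $n^{1-\Omega(\gamma^2)}$\\ \hline
Additivity of ranks, any size & needs $r=O(\sqrt m)$ & at most $n^{1-\Omega(\gamma^2)}$\\ \hline
\end{tabular}
\caption{Limits of algebraic decoders. The last three rows are proved in this work.}\label{table}
\end{table}

The closest earlier result we know is the barrier of Efremenko, Garg, Oliveira and Wigderson \cite{EGOW} for rank methods in algebraic complexity. There $M(x)$ is a polynomial matrix that has low rank at every point over a large field, and the proof factors it over a field of rational functions. In Theorem~\ref{thm:rank} the rank is only known at the points of $\F_2^m$, and only on average, so such a factorization is not available. When $M(x)$ is a matrix of monomials, the underlying count is the one in the lemma of Croot, Lev and Pach \cite{CLP}.

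\subsection{Proof strategy}

We begin with Theorem~\ref{thm:main}. Every interpolant factors as $Q(f)=(f+y)G(f)$, where $G$ has degree at most $J-1$ in $f$. We would like to differentiate with respect to $f$ until $G$ becomes constant. The difficulty is that the derivatives also act on the factor $f+y$. This does not happen at points where all the directions of differentiation vanish. We show that the directions can be chosen to be codewords that vanish on a common subspace of codimension $k(J)$, without killing $G$ on that subspace. Multiplying by the indicator of the subspace gives an interpolant of degree $1$. This step has no useful analog for Reed-Solomon codes, whose codewords cannot vanish on sets with indicators of such low degree.

It remains to rule out an error locator $\Lambda$, which we do by a union bound. As in \cite{ASW,SS}, the probability of each bad event is exponentially small in the weight of a codeword, and we sum over the weight distribution. The case $J=1$ is a question about the algebraic immunity of random functions, related to the one studied by Didier \cite{Did}. Both estimates that we need follow from H\"older's inequality over information sets, in the spirit of the replication trick of \cite{FJZ}.

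Theorems~\ref{thm:rank} and~\ref{thm:aux} rest on a different idea. Let $A$ be a space of locators, so that $\RM(m,r)\cdot A\subseteq B$. The spaces $\RM(m,t)\cdot A$ form a filtration, which each variable $x_i$ shifts by at most one step. We think of filtrations as points of a metric space. We prove that applying $m$ commuting operators, one for each variable, moves our filtration by only about $\sqrt m$, with Gaussian tails. The center of the resulting orbit is a filtration that splits as a direct sum over the points of $\F_2^m$. When $r\gg\sqrt m$, one of its members nearly contains $A$ and is nearly contained in $B$. This is impossible if $A$ is large and $B$ corrects erasures.

The displacement bound is modeled on Enflo's inequality for the cube \cite{Enf}. The geometric view of filtrations is also used by Hamada and Hirai \cite{HH}, and the extremal choices we make are of Harder-Narasimhan type \cite{HN}. Our proofs are elementary and do not rely on these works.

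\subsection{Organization}

Section~\ref{sec:prelim} contains notation and basic facts. In Section~\ref{sec:high} we prove Theorems~\ref{thm:main} and~\ref{thm:decode}. In Section~\ref{sec:aux} we prove Theorems~\ref{thm:rank} and~\ref{thm:aux}. Section~\ref{sec:discuss} discusses open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reed-Muller codes}

For $S\subseteq[m]$ let $x_S=\prod_{i\in S}x_i$, and let $1_S\in\F_2^m$ be the indicator vector of $S$. Every $f\in\RM(m,r)$ is uniquely written as $\sum_{|S|\le r}c_S(f)x_S$. The rate of $\RM(m,t)$ is $R_t=\binom m{\le t}/n$, and its dual is $\RM(m,m-t-1)$. Every translate of the Hamming ball of radius $t$ is an information set for $\RM(m,t)$. That is, the restriction of a uniformly random codeword to it is uniform.

\begin{lem}\label{lem:degree}
Let $D<m$ and $\Lambda:\F_2^m\to\F_2$ be nonzero. If $f\Lambda\in\RM(m,D)$ for all $f\in\RM(m,r)$, then $\deg\Lambda\le D-r$.
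\end{lem}
\begin{proof}
Let $x_S$ be a monomial of $\Lambda$ of maximal degree $d$. Choose $T$ disjoint from $S$ with $|T|=\min\{r,m-d\}$. The coefficient of $x_{S\cup T}$ in $x_T\Lambda$ is $\sum_{T'\subseteq T}c_{S\cup T'}(\Lambda)=1$. Hence $\min\{d+r,m\}\le D$.
\end{proof}

\subsection{Interpolants and discrete derivatives}

A function $g$ on $\F_2^m$ acts on $V=\bigoplus_xV_x$ by $(gv)_x=g(x)v_x$. A code $B\subseteq V$ \emph{corrects the erasure pattern} $E$ if no nonzero word of $B$ is supported on $E$.

For a map $G$ defined on $\RM(m,r)$ and a codeword $g$, let $\Delta_gG(f)=G(f+g)+G(f)$. Note that we differentiate with respect to the message, and not with respect to $x$. Each derivative lowers the degree by at least one. For distinct sets $T_1,\dots,T_j$ we have
\begin{equation}\label{eq:perm}
\Delta_{f_1}\cdots\Delta_{f_j}\prod_{i=1}^jc_{T_i}=\sum_{\sigma}\prod_{i=1}^jc_{T_{\sigma(i)}}(f_i),
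\end{equation}
where $\sigma$ runs over the permutations of $[j]$.

\begin{lem}\label{lem:factor}
Let $Q$ be an interpolant of degree $J$ for $y$, and let $G(f)=Q(f)+Q(f+1)$. Then $G$ has degree at most $J-1$, it does not depend on $c_\emptyset$, and $Q(f)=(f+y)G(f)$. In particular, if $J=1$ then $Q(f)=(f+y)\Lambda$ for a fixed $\Lambda\in V$, and $f\Lambda\in B$ for all $f\in\RM(m,r)$.
\end{lem}
\begin{proof}
The first two claims hold since $G=\Delta_1Q$. If $f(x)=y(x)$, then $Q(f)$ and $(f+y)G(f)$ both vanish at $x$. Otherwise $f+1$ agrees with $y$ at $x$, so $G(f)_x=Q(f)_x$. Finally, for $J=1$ we have $f\Lambda=Q(f)+Q(0)\in B$.
\end{proof}

\subsection{Useful inequalities}

We use the following standard estimates, for integers $0\le t\le m/2$:
\begin{equation}\label{eq:binom}
\frac{2^{mh(t/m)}}{m+1}\le\binom m{\le t}\le2^{mh(t/m)},\qquad R_t\le e^{-2(m/2-t)^2/m},\qquad h(\tfrac12-u)\ge1-4u^2 .
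\end{equation}

\begin{lem}\label{lem:holder}
Let $u$ be uniform in $\RM(m,t)$, let $S\subseteq\F_2^m$ and let $0\le z\le1$. Then
\[
\E_u\, z^{|\supp(u)\cap S|}\le\left(\frac{1+z^{1/R_t}}2\right)^{R_t|S|}.
\]
\end{lem}
\begin{proof}
By continuity we may assume $z>0$. Let $I_a$ be the Hamming ball of radius $t$ around $a$. Every point lies in $R_tn$ of these balls, so
\[
z^{|\supp(u)\cap S|}=\prod_{a\in\F_2^m}\left(z^{|\supp(u)\cap S\cap I_a|/R_t}\right)^{1/n}.
\]
Since $u$ is uniform on $I_a$, H\"older's inequality bounds the expectation by $\prod_a\big(\frac{1+z^{1/R_t}}2\big)^{|S\cap I_a|/n}$. It remains to note that $\sum_a|S\cap I_a|=R_tn|S|$.
\end{proof}

\section{Interpolation of high degree}\label{sec:high}

In this section the values of an interpolant are functions of degree at most $D$. We may assume that $\K=\F_2$. Indeed, composing with an $\F_2$-linear map $\K\to\F_2$ preserves the vanishing conditions and both degree bounds, and some such map keeps a nonzero interpolant nonzero.

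\subsection{Reduction to degree one}

The next lemma supplies the directions in which we will differentiate.

\begin{lem}\label{lem:directions}
Let $g:\RM(m,r)\to\F_2$ be a nonzero polynomial of degree exactly $j<J$ that does not depend on $c_\emptyset$. Then there are a linear subspace $H\subseteq\F_2^m$ of codimension at most $k(J)$ and codewords $f_1,\dots,f_j\in\RM(m,r)$ that vanish on $H$, such that $\Delta_{f_1}\cdots\Delta_{f_j}g=1$.
\end{lem}
\begin{proof}
For $j=0$ take $H=\F_2^m$. Otherwise, among the monomials of degree $j$ in $g$, choose $c_{S_1}\cdots c_{S_j}$ with $\sum_i|S_i|$ maximal. All the sets $S_i$ are nonempty. We treat the sets of size $r$ and the smaller sets separately.

\paragraph{Sets of size $r$:} In any family of $r$-subsets of $[m]$, some coordinate belongs to at least an $r/m$ fraction of the sets. Choose such coordinates greedily. After $\lceil\frac mr\ln J\rceil$ steps, at most $j/J<1$ sets are missed. We get a set $T$ of coordinates that meets every $S_i$ of size $r$. For these $i$ put $f_i=x_{S_i}$.

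\paragraph{Smaller sets:} A random linear form $\ell$ satisfies $\ell(1_{S_i})=1$ with probability $1/2$. So, again greedily, there is a family $L$ of at most $\lceil\log_2J\rceil$ linear forms such that each $S_i$ of size less than $r$ has some $\ell_i\in L$ with $\ell_i(1_{S_i})=1$. For these $i$ put $f_i=x_{S_i}\ell_i$. Then $f_i$ has degree at most $r$, and it equals $x_{S_i}$ plus monomials of degree $|S_i|+1$.

\medskip
Let $H$ be the subspace on which the coordinates in $T$ and the forms in $L$ all vanish. Its codimension is at most $k(J)$, and every $f_i$ vanishes on it.

The monomials of $g$ of degree less than $j$ do not contribute to the derivative. Consider a monomial $c_{T_1}\cdots c_{T_j}$ of $g$, and a nonzero term of \eqref{eq:perm}. For every $i$, either $T_{\sigma(i)}=S_i$ or $|T_{\sigma(i)}|>|S_i|$. By maximality, $T_{\sigma(i)}=S_i$ for all $i$. Hence exactly one term is nonzero, and the derivative equals $1$.
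\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Write $Q(f)=(f+y)G(f)$ as in Lemma~\ref{lem:factor}, so $G\not\equiv0$. Let $j\le J-1$ be the largest degree of a nonzero coordinate $f\mapsto G(f)(x)$. Translations of $\F_2^m$ act linearly on RM codes, so we may assume that the largest degree is attained at $x=0$. Apply Lemma~\ref{lem:directions} to $g(f)=G(f)(0)$, and set
\[
\Lambda_0=\Delta_{f_1}\cdots\Delta_{f_j}G .
\]
Since $G$ has degree $j$, the function $\Lambda_0:\F_2^m\to\F_2$ does not depend on $f$. Moreover $\Lambda_0(0)=1$.

For $I\subseteq[j]$ let $f_I=\sum_{i\in I}f_i$. Each $f_I$ vanishes on $H$. Therefore, for every codeword $f$ and every $x\in H$,
\[
\sum_{I\subseteq[j]}Q(f+f_I)(x)=(f(x)+y(x))\sum_{I\subseteq[j]}G(f+f_I)(x)=(f(x)+y(x))\Lambda_0(x).
\]
The left hand side is the restriction to $H$ of a function of degree at most $D$. Let $\Lambda$ be the product of $\Lambda_0$ and the indicator function of $H$. The indicator has degree at most $k$, so $(f+y)\Lambda$ has degree at most $D+k$ for every $f$. As $0\in H$, we have $\Lambda\ne0$. Thus $f\mapsto(f+y)\Lambda$ is the required interpolant.
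\end{proof}

\subsection{Interpolants of degree one}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Put $t=D+k-r$, $t'=m-D-k-1$ and $\theta=\min\{p,R_{t'}\}$. Suppose that a nonzero interpolant exists. By the first part and Lemmas~\ref{lem:factor} and~\ref{lem:degree}, there is a nonzero $\Lambda\in\RM(m,t)$ such that $y\Lambda$ is orthogonal to $\RM(m,t')$.

Fix $\Lambda$, let $S=\supp(\Lambda)$, and let $u$ be uniform in $\RM(m,t')$. By Lemma~\ref{lem:holder},
\[
\Pr_e\big[y\Lambda\perp\RM(m,t')\big]=\E_u\E_e(-1)^{\langle u,y\Lambda\rangle}\le\E_u(1-2p)^{|\supp(u)\cap S|}\le\left(\frac{1+e^{-2p/R_{t'}}}2\right)^{R_{t'}|S|}.
\]
For $a\ge0$ we have $\frac{1+e^{-a}}2\le1-\frac{\min\{a,1\}}4$. So this probability is at most $e^{-\theta|S|/4}$.

We now sum over $\Lambda$. Applying Lemma~\ref{lem:holder} to $\RM(m,t)$, with the set $\F_2^m$ and $z=e^{-\theta/4}$, gives
\[
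\sum_{0\ne\Lambda\in\RM(m,t)}e^{-\theta|\supp(\Lambda)|/4}\le\left(1+e^{-\theta/4R_t}\right)^{R_tn}-1\le e^{b}-1,\qquad\text{where } b=ne^{-\theta/4R_t}.
\]
If $b\le1$ then $e^b-1\le2b$, which is the claimed bound. If $b>1$ the claimed bound is trivial.
\end{proof}

\subsection{Consequences for decoding}

Soundness places an upper bound on $D$.

\begin{lem}\label{lem:sound}
If $(D,s)$ is sound for $E$ and $D\ge2s-2$, then $|E|\le\binom m{\le m-D+2s-3}$.
\end{lem}
\begin{proof}
Let $P$ be a multilinear polynomial over $\F_2$ of degree at most $D-2s+2$. The polynomial $(X_1^2+X_1)^{s-1}P$ has degree at most $D$. It has multiplicity at least $s$ at $x\in\F_2^m$ if and only if $P(x)=0$. Hence $\RM(m,D-2s+2)$ corrects the erasure pattern $E$, and $|E|$ is at most the codimension of that code.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decode}]
Suppose that a $(D,J,s)$-interpolant is not trivial. Then some Hasse derivative of $Q_f$ in $X$, of order less than $s$, is nonzero for some $f$ at some point of $\F_2^m$. This derivative, evaluated on $\F_2^m$, is a nonzero interpolant of degree $J$ with values of degree at most $D$.

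In both cases $pn\to\infty$, so $|E|\ge pn/2$ with probability $1-o(1)$. We assume this event. We will show that every sound pair has $D\le D^*$ for a fixed $D^*$. It then suffices to apply Theorem~\ref{thm:main} once, with $D^*$ and the largest allowed $J$. Note that $k(J)\le2+2.5\frac mr\ln J$. Below, $m$ is sufficiently large.

\paragraph{First case:} Choose $\sigma>0$ such that $\tau=\frac{1-\gamma}2+\sigma$ satisfies $\tau<1/2$ and $h(\tau)<\beta$. Then $|E|>\binom m{\le\tau m}$. By Lemma~\ref{lem:sound}, every sound pair has $D\le(1-\tau)m+2s$. So we may take $D^*=\lfloor(1-\tau+2\epsilon)m\rfloor$.

For $J\le n^\epsilon$ we have $k\le2\epsilon m/\gamma$. Choose $\epsilon$ with $2\epsilon+2\epsilon/\gamma\le\sigma/2$. Then
\[
D^*+k-r\le\Big(\frac{1-\gamma}2-\frac\sigma2\Big)m+1,\qquad m-D^*-k-1\ge\Big(\frac{1-\gamma}2+\frac\sigma2\Big)m-1 .
\]
By \eqref{eq:binom}, the fraction in the exponent in Theorem~\ref{thm:main} is $2^{\Omega(m)}$, and the probability is $o(1)$.

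\paragraph{Second case:} Here $|E|\ge ne^{-r^2/50m}$. By Lemma~\ref{lem:sound} and \eqref{eq:binom}, every sound pair has $D\le m/2+r/10+2s$. So we may take $D^*=\lfloor m/2+r/5\rfloor$.

For $J\le e^{r^2/50m}$ we have $k\le2+r/20\le r/10-1$. Hence $t=D^*+k-r\le m/2-0.7r$ and $t'=m-D^*-k-1\ge m/2-0.3r$. By \eqref{eq:binom},
\[
R_t\le e^{-0.98r^2/m},\qquad\min\{p,R_{t'}\}\ge\frac{e^{-r^2/4m}}{m+1}.
\]
As $r^2\ge9m\ln m$, the second quantity is at least $m^5$ times the first. The probability in Theorem~\ref{thm:main} is again $o(1)$.

\medskip
In either case, if $D^*+k<r$ then we apply the theorem with $r-k$ in place of $D^*$. This gives $t=0$ and $t'=m-r-1$. It can only be needed when $r>m/2$. In the first case the fraction in the exponent is then still $2^{\Omega(m)}$. In the second case we argue directly instead: the proof of the first part of Theorem~\ref{thm:main} does not use $r\le D+k$, and by Lemma~\ref{lem:degree} no nonzero interpolant exists at all when $D^*+k<r$.
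\end{proof}

\section{Arbitrary auxiliary codes}\label{sec:aux}

Extending the field changes neither ranks nor the erasure patterns that a code corrects, and a nonzero interpolant remains nonzero. So in this section we assume that $\K$ contains a primitive cube root of unity $\omega$.

Call a subspace $U\subseteq V=\bigoplus_xV_x$ \emph{local} if $U=\bigoplus_x(U\cap V_x)$. A local subspace is preserved by multiplication by any function. Both theorems will follow from the next statement.

\begin{prop}\label{prop:local}
Let $A,B\subseteq V$ be subspaces such that $fA\subseteq B$ for all $f\in\RM(m,r)$. Then there is a local subspace $U$ with
\[
\dim\frac{A+U}U+\dim\frac{U+B}B\le\eta\dim V .
\]
\end{prop}

\subsection{A distance between filtrations}

A \emph{filtration} is an increasing sequence $\cF=(\cF_t)_{t\in\Z}$ of subspaces, which equals $0$ for small $t$ and $V$ for large $t$. For $v\ne0$ let $\deg_\cF v=\min\{t:v\in\cF_t\}$. Recall that any two finite chains of subspaces have a common adapted basis, meaning a basis of $V$ such that every member of either chain is spanned by a subset of it.

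Fix $\lambda>0$, and let $\varphi(u)=\cosh(\lambda u)$ and $\kappa=2\cosh\lambda-2$. Then
\begin{equation}\label{eq:second}
\varphi(u+1)+\varphi(u-1)-2\varphi(u)=\kappa\varphi(u),\qquad1+\kappa\le e^{\lambda^2}.
\end{equation}
For two filtrations define
\[
\Phi(\cF,\cG)=\sum_v\varphi(\deg_\cF v-\deg_\cG v),
\]
where $v$ runs over a common adapted basis. The number of basis vectors with $\deg_\cF v\le a$ and $\deg_\cG v\le b$ is $\dim(\cF_a\cap\cG_b)$. Hence $\Phi$ does not depend on the basis. Also $\Phi(g\cF,g\cG)=\Phi(\cF,\cG)$ for every invertible linear map $g$, and $\Phi(\cF,\cF)=\dim V$.

\begin{lem}\label{lem:submod}
Let $\cF,\cL,\cL'$ be filtrations. With sums and intersections taken termwise,
\[
\Phi(\cF,\cL+\cL')+\Phi(\cF,\cL\cap\cL')\le\Phi(\cF,\cL)+\Phi(\cF,\cL').
\]
\end{lem}
\begin{proof}
Shifting indices, assume that all degrees lie in $[0,T]$. For $\alpha,\beta$ in this range, telescoping and \eqref{eq:second} give
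\[
\varphi(\alpha-\beta)=\varphi(\alpha-T)+\varphi(T-\beta)-\varphi(0)-\kappa\sum_{a=\alpha}^{T-1}\sum_{b=\beta}^{T-1}\varphi(a-b).
\]
Summing over a basis, we find that for fixed $\cF$ the quantity $\Phi(\cF,\cL)$ equals an affine function of the numbers $\dim\cL_b$, minus
\[
\kappa\sum_{0\le a,b<T}\varphi(a-b)\dim(\cF_a\cap\cL_b).
\]
The affine part contributes equally to the two sides of the inequality. For the rest, use
\[
\dim\big(\cF_a\cap(\cL_b+\cL'_b)\big)+\dim(\cF_a\cap\cL_b\cap\cL'_b)\ge\dim(\cF_a\cap\cL_b)+\dim(\cF_a\cap\cL'_b).\qedhere
\]
\end{proof}

Call a filtration $\cF$ \emph{slow} if $x_i\cF_t\subseteq\cF_{t+1}$ for all $i$ and $t$. For $a\in\Z_3$ let $g_{i,a}$ denote multiplication by the function $1+(\omega^a-1)x_i$, which equals $1$ where $x_i=0$ and $\omega^a$ where $x_i=1$. These operators commute with every $x_j$, so they map slow filtrations to slow filtrations.

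The triangle inequality would only show that $g_{i,a}$ multiplies $\Phi$ by $1+O(\lambda)$. The key point is that the first order term cancels.

\begin{lem}\label{lem:step}
If $\cF$ and $\cG$ are slow and $g=g_{i,a}$, then $\Phi(\cF,g\cG)\le(1+\kappa)\Phi(\cF,\cG)$.
\end{lem}
\begin{proof}
For a slow filtration $\cF$ put $\cF^+_t=\cF_t+x_i\cF_t$. Since $x_i^2=x_i$, this space is preserved by $x_i$, and hence $g\cF^+=\cF^+$. Furthermore $\cF_t\subseteq\cF_t^+\subseteq\cF_{t+1}$, so $\cF$ and $\cF^+$ together form a single chain. Define
\[
\Gamma(\cF,\cG)=\Phi(\cF,\cG^+)+\Phi(\cF^+,\cG)-\Phi(\cF,\cG)-\Phi(\cF^+,\cG^+).
\]
The four filtrations here form two chains, so one basis is adapted to all of them. For a vector $v$ in this basis write
\[
u=\deg_\cF v-\deg_\cG v,\qquad\deg_{\cF^+}v=\deg_\cF v-\varepsilon,\qquad\deg_{\cG^+}v=\deg_\cG v-\varepsilon',
\]
where $\varepsilon,\varepsilon'\in\{0,1\}$. The contribution of $v$ to $\Gamma$ is
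\[
\varphi(u+\varepsilon')+\varphi(u-\varepsilon)-\varphi(u)-\varphi(u-\varepsilon+\varepsilon').
\]
This equals $\kappa\varphi(u)$ if $\varepsilon=\varepsilon'=1$, and $0$ otherwise. Thus, for any two slow filtrations,
\begin{equation}\label{eq:gamma}
0\le\Gamma(\cF,\cG)\le\kappa\,\Phi(\cF,\cG).
\end{equation}

Now replace $\cG$ by $g\cG$. We have $(g\cG)^+=g\cG^+=\cG^+$ and $\Phi(\cF^+,g\cG)=\Phi(g^{-1}\cF^+,\cG)=\Phi(\cF^+,\cG)$. So three of the four terms in the definition of $\Gamma$ are unchanged, and
\[
\Phi(\cF,g\cG)=\Phi(\cF,\cG)+\Gamma(\cF,\cG)-\Gamma(\cF,g\cG).
\]
The lemma follows from \eqref{eq:gamma}.
\end{proof}

\subsection{Finding a local subspace}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
For $0\le t\le r$ let $\cF_t$ be the span of the vectors $fv$, with $f\in\RM(m,t)$ and $v\in A$. Let $\cF_t=0$ for $t<0$ and $\cF_t=V$ for $t>r$. This filtration is slow, its degrees lie in $[0,r+1]$, and we have $\cF_0=A$ and $\cF_r\subseteq B$.

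Let $\mathcal T\cong\Z_3^m$ be the group of the products $g_{1,a_1}\cdots g_{m,a_m}$. Applying Lemma~\ref{lem:step} $m$ times,
\begin{equation}\label{eq:orbit}
\Phi(g\cF,\cF)=\Phi(\cF,g^{-1}\cF)\le e^{m\lambda^2}\dim V\qquad\text{for all }g\in\mathcal T.
\end{equation}

Among filtrations $\cL$ with degrees in $[0,r+1]$, minimize
\[
\Psi(\cL)=\E_{g\in\mathcal T}\,\Phi(g\cF,\cL).
\]
The minimum exists, since $\Psi$ takes finitely many values. Choose a minimizer $\cL$ for which $\sum_{t=0}^r\dim\cL_t$ is as large as possible. For $g\in\mathcal T$, the filtration $g\cL$ is also a minimizer. By Lemma~\ref{lem:submod}, so is $\cL+g\cL$. Hence $g\cL=\cL$.

The group $\mathcal T$ has odd order, and it acts on different spaces $V_x$ by different characters. Therefore the projections onto the $V_x$ are linear combinations of elements of $\mathcal T$, and every $\cL_t$ is local. By invariance of $\cL$, minimality and \eqref{eq:orbit},
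\begin{equation}\label{eq:close}
\Phi(\cF,\cL)=\Psi(\cL)\le\Psi(\cF)\le e^{m\lambda^2}\dim V.
\end{equation}

Put $U=\cL_{\lfloor r/2\rfloor}$, and take a basis adapted to $\cF$ and $\cL$. Then $\dim\frac{A+U}U$ is the number of basis vectors with $\deg_\cF v=0$ and $\deg_\cL v>r/2$. Similarly, $\dim\frac{U+B}B\le\dim\frac{U+\cF_r}{\cF_r}$, which is the number of basis vectors with $\deg_\cL v\le r/2$ and $\deg_\cF v=r+1$. These two sets of vectors are disjoint, and each of their elements contributes at least $\frac12e^{\lambda r/2}$ to $\Phi(\cF,\cL)$. By \eqref{eq:close}, their total size is at most $2e^{m\lambda^2-\lambda r/2}\dim V$. Taking $\lambda=r/4m$ completes the proof.
\end{proof}

\subsection{Rank methods}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Factor $M(x)=\beta_x\alpha_x$ through a space $V_x$ of dimension $\rank M(x)$. Let $\alpha$ be the map into $V=\bigoplus_xV_x$ with components $\alpha_x$, and let $\beta(v)=\sum_x\beta_xv_x$. Then $\sum_xy(x)M(x)$ is the composition of $\alpha$, multiplication by $y$, and $\beta$.

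Let $A$ be the image of $\alpha$ and $B$ the kernel of $\beta$. By assumption $fA\subseteq B$ for all $f\in\RM(m,r)$. Let $U$ be the local subspace of Proposition~\ref{prop:local}. Since $y(A\cap U)\subseteq U$,
\[
\rank\sum_xy(x)M(x)=\dim\frac{yA+B}B\le\dim\frac A{A\cap U}+\dim\frac{U+B}B\le\eta\dim V.\qedhere
\]
\end{proof}

\subsection{Locators under random errors}

\begin{proof}[Proof of Theorem~\ref{thm:aux}]
Let $A=\{\Lambda\in V:f\Lambda\in B\text{ for all }f\in\RM(m,r)\}$. By Lemma~\ref{lem:factor}, an interpolant of degree $1$ has the form $Q(f)=(f+y)\Lambda$ with $\Lambda\in A$. The word $Q(f^*)=e\Lambda$ lies in $B$ and is supported on $E$. Except with probability $\delta$ it must be zero, that is, $\Lambda$ vanishes on $E$. So it suffices to show that the probability that some nonzero $\Lambda\in A$ vanishes on $E$ is at most $Ne^{-p/\eta}$. We may assume $A\ne0$.

\paragraph{$B$ is far from containing any local subspace:} Let $U=\bigoplus_xU_x$ be local. If $B$ corrects $E$, then $\bigoplus_{x\in E}U_x$ meets $B$ trivially, so $\sum_{x\in E}\dim U_x\le\dim U-\dim(U\cap B)$. In any case this sum is at most $\dim U$, and its expectation is $p\dim U$. Hence
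\begin{equation}\label{eq:codense}
\dim U-\dim(U\cap B)\ge(p-\delta)\dim U\ge\frac p2\dim U .
\end{equation}

\paragraph{Every subspace of $A$ is spread out:} For $A'\subseteq A$ let $\widehat{A'}$ be the smallest local subspace containing $A'$. It is the direct sum of the projections $A'_x$ of $A'$ to the spaces $V_x$. Let $\rho$ be the maximum of $\dim A'/\dim\widehat{A'}$ over nonzero $A'\subseteq A$. We claim that $\rho\le\eta$.

Let $A'$ attain the maximum, and put $W=\widehat{A'}$. Apply Proposition~\ref{prop:local} in the space $W$, to $A'$ and $B\cap W$, and let $U\subseteq W$ be the resulting local subspace. By the definition of $\rho$ we have $\dim(A'\cap U)\le\rho\dim U$. Together with \eqref{eq:codense}, this gives
\[
\rho(\dim W-\dim U)+\frac p2\dim U\le\eta\dim W .
\]
So $\min\{\rho,p/2\}\le\eta$. Since $p>2\eta$, the claim follows.

\paragraph{Sampling:} Let $A'\subseteq A$ and let $x$ be a uniformly random point. Imposing $\Lambda_x=0$ on $A'$ lowers its dimension by $\dim A'_x$. By the claim, the expected decrease is $\dim\widehat{A'}/n\ge\dim A'/(\eta n)$.

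The set $E$ is distributed as the set of values of $T$ independent uniform points, where $T$ is Poisson with mean $-n\ln(1-p)\ge pn$. Therefore the expected dimension of the space of elements of $A$ that vanish on $E$ is at most
\[
N\cdot\E\Big(1-\frac1{\eta n}\Big)^T\le Ne^{-p/\eta}.
\]
Markov's inequality completes the proof.
\end{proof}

\section{Discussion}\label{sec:discuss}

We showed that the techniques which take Reed-Solomon decoding from half the distance to capacity do not take binary RM decoding significantly past the algorithm of \cite{SSV}. We did not settle whether some polynomial time algorithm corrects a constant fraction of errors for $r\gg\sqrt m$. This remains the main open problem, and our results suggest that such an algorithm would have to be of a new kind.

The two halves of this work cover different extensions. Theorem~\ref{thm:decode} allows high degree in the message, for polynomial auxiliary codes with multiplicity up to a small multiple of $r$. Theorem~\ref{thm:aux} allows any auxiliary code, but only degree one. A common generalization needs an additional assumption. Indeed, if $B$ contains a word $b$ of weight $w$, then $b\cdot\prod_{x\in\supp(b)}(f(x)+y(x))$ is an interpolant of degree $w$. It would also be interesting to treat nonlinear interpolants whose vanishing conditions involve several positions at once, as in the decoding of folded codes.

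Finally, the constant $1/16$ in Theorem~\ref{thm:rank} is not optimized. The moment matrix used in \cite{SSV} shows that it cannot exceed $1/2$. Is $1/2$ the truth? A matrix over a field of characteristic $2$ showing otherwise would be a natural starting point for correcting polynomially more random errors than is known today.

\end{document}
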